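\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=4ex,label=\arabic*)}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathds{1}}
\newcommand\scp[1]{\langle #1\rangle}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\cv{conv}

\begin{document}
\title[All Extremal Tsirelson Inequalities]{Joint Numerical Ranges and All
Extremal Tsirelson Inequalities of the Minimal Bell Scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}
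\begin{abstract}
The quantum behaviors of two parties with two binary measurements each form an
eight-dimensional convex body, the convex hull of a two-parameter family of
joint numerical ranges. We determine all extreme rays of its dual convex cone,
that is, the complete list of extremal Tsirelson inequalities, marginals
included. We deduce that the boundary, away from the positivity facets, is swept
out by triangles and tetrahedra, and that the algebraic boundary has $144$
irreducible components. Finally, we prove that the behaviors of two $d$-level
systems form a convex set if and only if $d\geq5$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A \emph{density matrix} is a positive semi-definite Hermitian matrix of trace
one. The \emph{joint numerical range} of Hermitian matrices $A_1,\dots,A_n$
consists of the tuples $(\tr\rho A_1,\dots,\tr\rho A_n)$, where $\rho$ runs
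through the density matrices. In a Bell experiment the matrices are unknown as
well, and one has to understand a union of joint numerical ranges. We study the
smallest case of interest, the scenario of Clauser, Horne, Shimony, and Holt
(CHSH) \cite{CHSH}.

Two parties have two measurements each, and every measurement has two outcomes.
We label the eight outcomes by $\Z_8$. The odd labels belong to the first party,
the even labels to the second, and the measurements are the pairs $\{j,j+4\}$.
Let $E_j$, $j\in\Z_8$, be positive semi-definite $d\times d$ matrices with
$E_j+E_{j+4}=\id$, and let $\rho$ be a density matrix on $\C^d\otimes\C^d$. The
sixteen probabilities
\begin{equation}\label{eq:born}
p(i,j)=p(j,i)=\tr\big(\rho\,(E_i\otimes E_j)\big),
\qquad i\text{ odd},\ j\text{ even},
\end{equation}
form a \emph{quantum behavior}. Let $\cQ_d$ be the set of these behaviors. The
\emph{quantum set} $\cQ=\bigcup_d\cQ_d$ is a compact convex set of dimension
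eight. We use the coordinates
\begin{equation}\label{eq:coord}
p_k=p(k,k+1),\quad k\in\Z_8,\qquad\text{and}\qquad
w=\tfrac12\Big(1-\sum_kp_k\Big).
\end{equation}
Every affine function on $\cQ$ has a unique expression $\sum_ky_kp_k-cw$. The
CHSH inequality reads $w\leq0$. A \emph{relabeling} is a permutation of $\Z_8$
that preserves the partitions into parties and into measurements.

A \emph{deterministic behavior} selects one outcome of each measurement. Convex
combinations of deterministic behaviors are called \emph{local}. The
inequalities for the local behaviors are classical.

\begin{Thm}[Fine \cite{Fine}]\label{thm:fine}
The facets of the polytope of local behaviors are given by the sixteen
inequalities $p(i,j)\geq0$ and the eight relabelings of $w\leq0$.
\end{Thm}

A \emph{Tsirelson inequality} is an affine inequality $f\geq0$ that holds on
$\cQ$. These functions $f$ form the dual convex cone $\cQ^\vee$, and the
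inequality is \emph{extremal} if $f$ spans an extreme ray of $\cQ^\vee$. The
search for the quantum counterpart of Theorem~\ref{thm:fine} goes back to
Tsirelson \cite{Tsirelson}. The four-dimensional projection of $\cQ$ that forgets
the marginals is well understood, see \cite{LMSWZ}. For $\cQ$ itself, Barizien
and Bancal determined the extreme points \cite{BB-points} and the extremal
inequalities through the point of maximal CHSH violation \cite{BB-ineq}.

Plaumann, Sinn, and Weis \cite{PSW} showed that a single joint numerical range
is governed by the projective dual of a hyperbolic hypersurface. Projective
duality is useful for $\cQ$ as well. We apply it to the quadric $w=0$ in the
space of real two-qubit state vectors, which is hyperbolic. Its dual quadric is
given by the following matrix. Let $\tau_0,\tau_1>0$ and put
$\tau_{k+2}=1/\tau_k$. Let $K(\tau)$ be the symmetric matrix indexed by $\Z_8$
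with
\begin{equation}\label{eq:K}
K_{k,k}=-1,\qquad K_{k,k+1}=\sqrt{1+\tau_k^2},\qquad
K_{k,k+4}=\tau_{k-1}\tau_k,
\end{equation}
and $K_{k,k+2}=K_{k,k+3}=0$. For $y\in\R^8$, $y\geq0$, define
\begin{equation}\label{eq:kappa}
\kappa(y)=\inf_\tau\lambda_{\max}
\big(\sqrt{y_k}\,K_{k,l}(\tau)\sqrt{y_l}\,\big)_{k,l},
\qquad
f_y=\sum_ky_kp_k-\kappa(y)\,w .
\end{equation}
We will see that the largest eigenvalue in \eqref{eq:kappa} is a convex function
of $(\log\tau_0,\log\tau_1)$. Our main theorem says that $f_y\geq0$ is a
Tsirelson inequality whose extremality depends only on the set
$Z(y)=\{k:y_k=0\}$.

\begin{Thm}\label{thm:main}
The extreme rays of $\cQ^\vee$ are exactly the rays spanned by the sixteen
probabilities $p(i,j)$ and by the relabelings of the functions $f_y$, where
$y\geq0$ is any vector for which $Z(y)$ is one of the six sets
\[
\{0,1\},\quad\{0,2\},\quad\{0,1,2\},\quad
\{0,2,4\},\quad\{0,1,2,3\},\quad\{0,1,2,3,4\}.
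\]
\end{Thm}

Let $D_k$ be the deterministic behavior that selects the outcomes $k$, $k+1$,
$k+3$, and $k+6$. The first three families in Theorem~\ref{thm:main} describe the
curved part of the boundary of $\cQ$. The \emph{algebraic boundary} of $\cQ$ is
the Zariski closure of its Euclidean boundary.

\begin{Thm}\label{thm:boundary}
After relabeling, every boundary point of $\cQ$ with sixteen positive
probabilities lies in an exposed face of the form
\[
\cv(x,D_0,D_1),\qquad\cv(x,D_0,D_2),\qquad\text{or}\qquad\cv(x,D_0,D_1,D_2),
\]
where $x$ is a nonlocal behavior of a pure two-qubit state. The algebraic boundary
of $\cQ$ has exactly $144$ irreducible components. Sixteen are hyperplanes, and
the three kinds of faces contribute $32$, $32$, and $64$ hypersurfaces,
respectively.
\end{Thm}

The tetrahedra in Theorem~\ref{thm:boundary} lead to a convexity threshold, in
the spirit of the Toeplitz--Hausdorff theorem.

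\begin{Thm}\label{thm:five}
The set $\cQ_d$ is convex if and only if $d\geq5$. More precisely, $\cQ_5=\cQ$,
and there are quantum behaviors for which each of the two parties needs a system
of dimension at least five.
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item Like Theorem~\ref{thm:fine}, the list in Theorem~\ref{thm:main} is complete
and irredundant: every Tsirelson inequality is a finite sum of listed ones, and
no listed ray can be generated from the others.
\item The inequalities of the last three families touch $\cQ$ only in local
behaviors. They cannot be found by computing supporting hyperplanes at the
nonlocal extreme points.
\item We do not classify the faces of $\cQ$ inside the sixteen facets
$p(i,j)=0$.
\end{enumerate}
\end{Rem}

Section~\ref{sec:qm} relates the results to work in quantum mechanics, and
Section~\ref{sec:prelim} provides the tools from convex geometry and matrix
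theory. We compute the dual quadric in Section~\ref{sec:quadric} and prove
Theorem~\ref{thm:main} in Section~\ref{sec:rays}. Section~\ref{sec:boundary}
contains the proofs of Theorems~\ref{thm:boundary} and~\ref{thm:five}.

\section{Connections to Quantum Mechanics}\label{sec:qm}
\subsection{Tsirelson inequalities}
Device-independent protocols draw conclusions from a behavior alone. Their
analysis rests on Tsirelson inequalities, which are usually computed with a
hierarchy of semi-definite programs. Chaturvedi \cite{Chaturvedi} and Pakhunov
\cite{Pakhunov} showed that no finite level of the standard hierarchy is exact
for $\cQ$. See \cite{Ramanathan,SWY} for other recent characterizations of $\cQ$.

Goh et al.\ \cite{Goh} exhibited flat regions on the boundary of $\cQ$ and
conjectured that a Bell function in this scenario has at most one nonlocal extreme
maximizer. Liu, Zingarofalo, Barizien, and Bancal \cite{LZBB} proved this for
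functions whose quantum maximum exceeds their local maximum. Their result
contains the uniqueness assertion of Proposition~\ref{prop:thick} below in the
case $Z(y)=\emptyset$. The extremal inequalities have at least two zero
coefficients, so we need the other cases.

\subsection{Systems of bounded dimension}
Every extreme point of $\cQ$ lies in $\cQ_2$, see \cite{Masanes}. Mixing behaviors
uses up dimension, however. Donohue and Wolfe \cite{DW} showed that $\cQ_2$ is not
convex, whereas $\cQ_d$ is convex for all sufficiently large $d$.
Theorem~\ref{thm:five} locates the threshold. In particular, if the parties have
no shared randomness outside the state $\rho$, then two binary measurements per
party can witness local dimension five, and no higher dimension.

\section{Preliminaries}\label{sec:prelim}
The material of this section is standard. We include short proofs to fix the
notation.

\subsection{Convex geometry of behaviors}
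Let $V$ be the real vector space of arrays $p(i,j)=p(j,i)$, with $i,j\in\Z_8$ of
opposite parity, that satisfy the no-signalling equations
\begin{equation}\label{eq:ns}
p(j,j+1)+p(j,j+5)=p(j,j+3)+p(j,j+7),\qquad j\in\Z_8 .
\end{equation}
Let $4|p|$ be the sum of the sixteen entries. Behaviors satisfy $|p|=1$. We
extend $w$ to the linear form $\frac12(|p|-\sum_kp_k)$ and regard $\cQ^\vee$ as a
cone in $V^\ast$. The next identity is the Clauser--Horne form \cite{CH} of the
CHSH expression. For the resulting coordinates, compare \cite{Bierhorst}.

\begin{Lem}\label{lem:CH}
The linear forms $p_0,\dots,p_7,w$ are a basis of $V^\ast$, and
\begin{equation}\label{eq:CH}
p(j,j+3)=w+p_j+p_{j+2}+p_{j+5},\qquad j\in\Z_8 .
\end{equation}
We have $p_l(D_k)=\delta_{kl}$ and $w(D_k)=0$. Every other deterministic behavior
has $w<0$.
\end{Lem}
\begin{proof}
Put $r_j=p(j,j+3)-p_j-p_{j+2}-p_{j+5}$. Equation \eqref{eq:ns} says
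$r_j=r_{j-3}$. Hence $p\in V$ if and only if all $r_j$ are equal, and summation
over $j$ shows that the common value is $w$. This proves the first sentence. On a
deterministic behavior, $w$ is an integer by \eqref{eq:CH}, and $w\leq\frac12$. If
$w=0$, then exactly one $p_k$ equals one and the others vanish. These are the
coordinates of $D_k$.
\end{proof}

The behaviors $D_k$ and $D_{k+r}$ share $1,2,3,0$ outcomes for $r=1,2,3,4$,
respectively. The set $\cQ_1$ consists of the \emph{product behaviors}, in which
the parties choose their outcomes independently. They are local. Direct sums show
that a convex combination of a point of $\cQ_d$ and a point of $\cQ_{d'}$ lies in
$\cQ_{d+d'}$.

Given $\tau$, let $\gamma_j\in(0,\pi/2)$ satisfy $\tan\gamma_j=\tau_j$, so that
$\gamma_j+\gamma_{j+2}=\pi/2$. Define unit vectors $u_j\in\R^2$, $j\in\Z$, by
taking $u_0=u_1=(1,0)^T$ and rotating $u_j$ through the angle $\gamma_j$ to obtain
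$u_{j+2}$. Then $u_{j+4}\perp u_j$ and $u_{j+8}=-u_j$. For
$\psi\in\R^2\otimes\R^2$, let $p[\tau,\psi]\in V$ be the array \eqref{eq:born}
with $E_j=u_ju_j^T$ and $\rho=\psi\psi^T$. If $|\psi|=1$, we call $p[\tau,\psi]$ a
\emph{two-qubit behavior}.

\begin{Lem}[see \cite{Masanes,BB-points}]\label{lem:jordan}
Every quantum behavior is a convex combination of deterministic behaviors and
two-qubit behaviors.
\end{Lem}
\begin{proof}
By Naimark's theorem we can embed the space of each party isometrically in a
larger finite-dimensional space on which the $E_j$ are projections. By Jordan's
lemma, each of the two spaces is then an orthogonal sum of irreducible invariant
blocks of dimension one or two. The behavior is a convex combination of the
behaviors obtained by compressing $\rho$ to tensor products of two blocks. If one
of the blocks has dimension one, we obtain a product behavior. Otherwise,
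$E_j=u_ju_j^T$ for some $\tau$ in suitable orthonormal bases. We may then replace
the compressed state with its real part, which is a convex combination of
matrices $\psi\psi^T$.
\end{proof}

In particular, $\cQ=\cv(\cQ_2)$ is compact. As $\cQ$ spans $V$, the closed convex
cone $\cQ^\vee$ is pointed and is generated by its extreme rays.

\subsection{Matrices with one positive eigenvalue}
We use the reverse Cauchy--Schwarz inequality in the following form.

\begin{Lem}\label{lem:reverse}
Let $M$ be a real symmetric matrix with exactly one positive eigenvalue, and let
$\omega^TM\omega>0$. Then $(\xi^TM\xi)(\omega^TM\omega)\leq(\xi^TM\omega)^2$ for
all $\xi$. Equality implies $M\xi\in\R M\omega$.
\end{Lem}
\begin{proof}
Write $\xi=c\,\omega+\xi'$ with $\omega^TM\xi'=0$. The form $M$ is negative
semi-definite on the $M$-orthogonal complement of $\omega$. So
$\xi'^TM\xi'\leq0$, which is the inequality. If equality holds, then $\xi'$ is
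$M$-orthogonal to this complement and to $\omega$, hence $M\xi'=0$.
\end{proof}

We call a symmetric matrix $M$ \emph{admissible} if its diagonal entries are $-1$,
its other entries are nonnegative, and it has at most one positive eigenvalue,
counted with multiplicity. Principal submatrices and limits of admissible
matrices are admissible. We view $M$ as a graph, with an edge of weight $M_{k,l}$
whenever $M_{k,l}>0$. For $y\geq0$ put
\begin{equation}\label{eq:lambda}
\lambda(y,M)=\max\big\{\omega^TM\omega\ :\ \omega_k=\sqrt{y_k}\,z_k,\
|z|\leq1\big\}.
\end{equation}
This is the maximum of zero and the eigenvalues of
$(\sqrt{y_k}M_{k,l}\sqrt{y_l})_{k,l}$. It suffices to maximize over
$\omega\geq0$. Hence $\lambda(y,M)$ is nondecreasing in the weights, and it is a
convex function of a parameter on which all weights depend convexly. The latter
is a simple instance of the convexity of Perron roots, compare Kingman
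\cite{Kingman}.

\begin{Lem}\label{lem:perron}
Let $M$ be admissible and let $\lambda=\lambda(y,M)>0$. The maximum in
\eqref{eq:lambda} is attained at a unique $\omega\geq0$, the \emph{Perron vector}.
It satisfies
\begin{equation}\label{eq:eigen}
y_k\,(M\omega)_k=\lambda\,\omega_k\qquad\text{for all }k .
\end{equation}
Its support is a connected component, with at least one edge, of the graph
induced on the support of $y$. In an analytic family of such pairs $(y,M)$ in
which $y$ has fixed support, $\lambda$ and $\omega$ are analytic. For fixed $y$,
the derivative is $\partial\lambda=\omega^T(\partial M)\omega$.
\end{Lem}
\begin{proof}
The number $\lambda$ is the only positive eigenvalue of
$(\sqrt{y_k}M_{k,l}\sqrt{y_l})_{k,l}$, and it is simple. This gives uniqueness,
\eqref{eq:eigen}, and the last two sentences. If $y_k>0$ and $\omega_k=0$, then
\eqref{eq:eigen} shows that $\omega$ vanishes at all neighbors of $k$. So the
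support is a union of components. The restriction of $\omega$ to each of them
satisfies \eqref{eq:eigen}, so there is only one. It has an edge because the
diagonal of $M$ is negative.
\end{proof}

\section{The Dual Quadric of the CHSH Operator}\label{sec:quadric}
We fix $\tau$ and study $w$ as a quadratic form in the state vector. For integers
$i$ odd and $j$ even, put $[i,j]=u_i\otimes u_j$ and $[j,i]=-[i,j]$. The vectors
$v_k=[k,k+1]$ depend only on $k$ modulo $8$. Any four consecutive ones span
$\R^4$. Indeed, $v_k,v_{k+1}$ span the tensors with factor $u_{k+1}$, and
$v_{k+2},v_{k+3}$ span those with factor $u_{k+3}$. The coordinates of
$p[\tau,\psi]$ are
\[
p_k=a_k^2\quad\text{and}\quad w=\psi^TB\psi,\qquad\text{where}\quad
a_k=\scp{v_k,\psi},\quad B=\tfrac12\Big(\id-\sum_kv_kv_k^T\Big).
\]

\begin{Prop}\label{prop:K}
The matrix $B$ has one positive and three negative eigenvalues, and
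$v_k^TB^{-1}v_l=K_{k,l}(\tau)$ for all $k,l$. In particular, $K(\tau)$ is
admissible of rank four.
\end{Prop}
\begin{proof}
Fix $k$ and let $\chi=[k+2,k-1]$. This vector is orthogonal to all vectors $[i,j]$
in which $k+3$ or $k+6$ occurs. Equation \eqref{eq:CH} for $j=k+3$ holds for all
$\psi$, and so it gives the matrix identity
\[
[k+3,k+6]\,[k+3,k+6]^T=B+v_{k+3}v_{k+3}^T+v_{k+5}v_{k+5}^T+v_kv_k^T .
\]
Applying both sides to $\chi$, we get $B\chi=-\scp{v_k,\chi}v_k$. We have
\begin{align*}
\scp{v_k,\chi}&=\cos\gamma_{k-1}\cos\gamma_k, &
\scp{v_{k+4},\chi}&=-\sin\gamma_{k-1}\sin\gamma_k,\\
\scp{v_{k+1},\chi}&=-\cos\gamma_{k-1}, &
\scp{v_{k-1},\chi}&=-\cos\gamma_k,
\end{align*}
and $\scp{v_l,\chi}=0$ for $l=k+2,k+3,k+5,k+6$. Thus every $v_k$ lies in the image
of $B$, so $B$ is invertible. The numbers
$v_l^TB^{-1}v_k=-\scp{v_l,\chi}/\scp{v_k,\chi}$ are those in \eqref{eq:K}. The
principal submatrix of $K$ on $\{0,2,5\}$ is $-\id$, and that on $\{0,1\}$ is
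indefinite. This determines the signature of $B^{-1}$.
\end{proof}

Suppose $w=\psi^TB\psi>0$. Lemma~\ref{lem:reverse}, applied to the matrix $B$ and
the vectors $\psi$ and $B^{-1}\sum_k\omega_kv_k$, gives
\begin{equation}\label{eq:amplitude}
(\omega^TK\omega)\,w\leq\Big(\sum_k\omega_ka_k\Big)^2,\qquad\omega\in\R^8 .
\end{equation}

\begin{Lem}\label{lem:fixed}
Let $y\geq0$ and $\lambda=\lambda(y,K(\tau))$. Then $\lambda$ is the infimum of
$\sum_ky_kp_k/w$ over all $p[\tau,\psi]$ with $w>0$. If $\lambda>0$ and $\omega$
is the Perron vector, then the infimum is attained exactly at the nonzero
multiples of $\psi=B^{-1}\sum_k\omega_kv_k$. For this vector, $a=K\omega$.
\end{Lem}
\begin{proof}
Let $\lambda>0$. Inequality \eqref{eq:amplitude} and the Cauchy--Schwarz
inequality give
\[
\lambda w\leq\Big(\sum_k\omega_ka_k\Big)^2\leq\sum_ky_ka_k^2 .
\]
By Lemma~\ref{lem:reverse}, equality forces $\psi$ to be a multiple of the stated
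vector. For that vector we have $a=K\omega$ and $w=\lambda$, and
$\sum_ky_ka_k^2=\lambda^2$ by \eqref{eq:eigen}. If $\lambda=0$, add $\epsilon>0$
to all entries of $y$, apply the first case, and let $\epsilon\to0$.
\end{proof}

The eigenvalue in \eqref{eq:kappa} is nonnegative, so
$\kappa(y)=\inf_\tau\lambda(y,K(\tau))$.

\begin{Cor}\label{cor:valid}
If $\sum_ky_kp_k-cw$ lies in $\cQ^\vee$, then $y\geq0$ and $c\leq\kappa(y)$.
Conversely, it lies in $\cQ^\vee$ whenever $y\geq0$ and $0\leq c\leq\kappa(y)$.
\end{Cor}
\begin{proof}
The value at $D_k$ is $y_k$. For $y\geq0$ and $c\geq0$, the function is
nonnegative on all behaviors with $w\leq0$. The rest follows from
Lemmas~\ref{lem:jordan} and~\ref{lem:fixed}.
\end{proof}

\section{Extreme Rays of the Dual Convex Cone}\label{sec:rays}
We now let $\tau$ vary, using the parameter $t=(\log\tau_0,\log\tau_1)\in\R^2$.
The weights of $K$ are the functions $\sqrt{1+e^{\pm2t_i}}$ and
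$e^{\pm t_0\pm t_1}$. All of them are convex. Whether the infimum $\kappa(y)$ is
attained depends on which weights occur on the support $S$ of $y$.

\begin{Def}
A vector $y\geq0$ is \emph{thick} if $S$ contains five consecutive elements of
$\Z_8$, and \emph{thin} otherwise.
\end{Def}

A subset of $\Z_8$ in which all cyclic distances are at most two is contained in
three consecutive elements. Hence $y$ is thin if and only if $Z(y)$ contains a
rotation of $\{0,5\}$ or of $\{0,4\}$. We also note that
\begin{equation}\label{eq:positive}
\kappa(y)>0\quad\text{if $S$ contains three consecutive elements,}
\end{equation}
since their indicator vector $\omega$ satisfies $\omega^TK\omega\geq1$ for all
$\tau$.

\begin{Prop}\label{prop:thick}
Let $y$ be thick. The infimum $\kappa(y)$ is attained at a unique $\tau$, and
$f_y$ vanishes at exactly one two-qubit behavior $x_y$. The face of $\cQ$ exposed
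by $f_y$ is the simplex
\[
F_y=\cv\big(\{x_y\}\cup\{D_k:k\in Z(y)\}\big).
\]
At the minimizer, all entries of $a=K\omega$ are positive. The point $x_y$
depends analytically on $y$ as long as $Z(y)$ is fixed.
\end{Prop}
\begin{proof}
Five consecutive elements of $S$ form a path, and each of the other three
elements $k\in\Z_8$ is joined to the vertex $k+4$ of this path. So the graph on
$S$ is connected, and by \eqref{eq:positive} and Lemma~\ref{lem:perron} the Perron
vector is positive on $S$ for all $t$.

The four weights $\sqrt{1+e^{\pm2t_i}}$ all occur on the path. Therefore, for any
$\omega\geq0$ with support $S$, the function $t\mapsto\omega^TK\omega$ has
positive definite Hessian and tends to infinity with $|t|$. At every $t$, the
function $\lambda(y,K)$ is touched from below by a function of this kind. Hence it
has the same two properties. It has a unique minimizer, which is analytic in $y$
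by the implicit function theorem. We have $a_k>0$ for $k\in S$ by
\eqref{eq:eigen}, and $a_k\geq K_{k,k+4}\,\omega_{k+4}>0$ for $k\notin S$.

If $f_y$ vanishes at a behavior with $w\leq0$, then $w=0$ and $p_k=0$ for all
$k\in S$. The deterministic behaviors of this kind are the $D_k$ with $k\in Z(y)$.
There is no such two-qubit behavior, as the $v_k$ with $k\in S$ span $\R^4$. By
Lemma~\ref{lem:fixed}, $f_y$ vanishes at exactly one two-qubit behavior $x_y$ with
$w>0$, and $x_y$ is analytic in $y$. Lemma~\ref{lem:jordan} yields the face. Its
vertices are affinely independent since $w(x_y)>0$.
\end{proof}

For thin vectors the infimum is approached at infinity. There are two cases, up
to rotation.
\begin{enumerate}
\item[(I)] Let $Z(y)\supset\{0,5\}$. The possible edges on $S$ are $12$, $23$,
$34$, $67$, $26$, and $37$. Fix $s=\tau_1$ and let $\tau_2$ decrease to zero. The
weights $\sqrt{1+s^2}$ of $12$ and $\sqrt{1+s^{-2}}$ of $34$ stay constant. The
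weights of $23$ and $67$ decrease to one, and those of $26$ and $37$ decrease to
zero.
\item[(II)] Let $Z(y)\supset\{0,4\}$. The possible edges on $S$ are $12$, $23$,
$56$, $67$, $15$, $26$, and $37$. Fix $s=\tau_1/\tau_2$ and let $\tau_2$ decrease
to zero. The weights $s$ of $15$ and $s^{-1}$ of $37$ stay constant. The weights
of $12$, $23$, $56$, and $67$ decrease to one, and that of $26$ decreases to zero.
\end{enumerate}
In both cases the limit is an admissible matrix $K^\infty(s)$ of size six and rank
at most four, whose weights are convex in $\log s$.

\begin{Lem}\label{lem:thin}
In the cases \textup{(I)} and \textup{(II)} we have
$\kappa(y)=\inf_s\lambda(y,K^\infty(s))$. If $\kappa(y)>0$, then $f_y$ is positive
at every quantum behavior with $w>0$.
\end{Lem}
\begin{proof}
The formula holds because $\lambda$ is continuous and nondecreasing in the
weights. Let $\kappa(y)>0$. By Lemmas~\ref{lem:jordan} and~\ref{lem:fixed}, it
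suffices to show that $\lambda(y,K)$ has no critical point $t$. Consider the
support of the Perron vector at $t$. If it contains an edge whose weight decreases
in (I) or (II), then $\omega^T(\partial K)\omega<0$ in that direction. Otherwise
the support, being connected, consists of one of the two disjoint edges of
constant weight. The weight of this edge has nonzero gradient, and so has
$\lambda(y,K)$.
\end{proof}

The next lemma reduces extremality to linear algebra. We will apply it to
principal submatrices of $K$ and of its limits.

\begin{Lem}\label{lem:criterion}
Let $M(t)$, $t\in\R^m$, be an analytic family of admissible matrices indexed by
$S$, with constant rank, connected graph, and weights that are convex in $t$.
Assume that $\kappa(y')=\inf_t\lambda(y',M(t))$ for all $y'\geq0$ with support
$S$. Let $y$ have support $S$, and let $\kappa(y)>0$ be attained at $t^\ast$, with
Perron vector $\omega$. Then $f_y$ spans an extreme ray of $\cQ^\vee$ if and only
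if
\[
L=\big\{\eta\in\ker M(t^\ast)\ :\
\eta^T\partial_iM(t^\ast)\,\omega=0\text{ for }i=1,\dots,m\big\}
\]
is zero.
\end{Lem}
\begin{proof}
Scale $y$ so that $\kappa(y)=1$, and put $M=M(t^\ast)$ and $a=M\omega$. Then
$y_ka_k=\omega_k>0$ on $S$. As $t^\ast$ is a minimizer,
$\omega^T(\partial_iM)\omega=0$. As the rank is constant, every $\eta\in\ker M$
extends to a smooth local family of kernel vectors, and differentiation gives
$\eta^T(\partial_iM)\eta=0$. Thus, for $\eta\in\ker M$,
\begin{equation}\label{eq:stationary}
\eta\in L\iff(\omega+\eta)^T(\partial_iM)(\omega+\eta)=0\ \text{ for all }i .
\end{equation}

Let $\eta\in L$ be nonzero and so small that $\xi^\pm=\omega\pm\eta$ is positive.
Put $y_k^\pm=\xi_k^\pm/a_k$ for $k\in S$. The convex function
$t\mapsto(\xi^\pm)^TM(t)\xi^\pm$ is stationary at $t^\ast$ by
\eqref{eq:stationary}. So it is bounded below by
\[
(\xi^\pm)^TM\xi^\pm=\scp{\xi^\pm,a}=\sum_{k\in S}(\xi_k^\pm)^2/y_k^\pm .
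\]
This shows $\kappa(y^\pm)\geq1$. Hence $f_y$ is the mean of the two
non-proportional elements $\sum_ky_k^\pm p_k-w$ of $\cQ^\vee$, and it is not
extremal.

Conversely, let $L=0$, and let $f_y$ be the mean of
$f^\pm=\sum_ky_k^\pm p_k-c^\pm w\in\cQ^\vee$. Moving $f^\pm$ towards $f_y$, we may
assume that $y^\pm$ has support $S$ and that $c^\pm>0$. If $\xi$ is the Perron
vector of $(y^\pm,M)$, then Corollary~\ref{cor:valid}, Lemma~\ref{lem:reverse},
and the Cauchy--Schwarz inequality give
\[
c^\pm\leq\kappa(y^\pm)\leq\xi^TM\xi\leq\frac{\scp{\xi,a}^2}{\scp{\omega,a}}
\leq\frac{\sum_ky_k^\pm a_k^2}{\scp{\omega,a}} .
\]
The mean over the two signs equals one at both ends, so equality holds throughout.
Take the upper sign. We conclude that $t^\ast$ minimizes $\lambda(y^+,M(t))$, that
$M\xi$ is a nonzero multiple of $a$, and that $\xi$ is a multiple of
$(y_k^+a_k)_k$. Rescale $\xi$ so that $M\xi=a$. Then $\xi-\omega\in\ker M$ and
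$\xi^T(\partial_iM)\xi=0$, so $\xi=\omega$ by \eqref{eq:stationary}. Thus $y^+$ is
a multiple of $y$. Since $c^+=\kappa(y^+)$, the function $f^+$ is a multiple of
$f_y$.
\end{proof}

\begin{Prop}\label{prop:thick-extreme}
Let $y$ be thick. Then $f_y$ is extremal if and only if $Z(y)$ has at least two
elements.
\end{Prop}
\begin{proof}
We apply Lemma~\ref{lem:criterion} to the submatrix of $K$ on $S$, with $m=2$.
Since the $v_k$, $k\in S$, span $\R^4$, its kernel is the space of relations
$\sum_{k\in S}\eta_kv_k=0$, of dimension $|S|-4$. If $|S|\geq7$, then $L\neq0$.

Let $|S|\leq6$. After a rotation, $S$ is contained in a set $S'$ whose complement
is $\{0,1\}$ or $\{0,2\}$. Let $R$ be the two-dimensional space of relations among
the $v_k$, $k\in S'$, at $t^\ast$, and let $\psi=B^{-1}\sum_k\omega_kv_k$. Write
$\delta$ for the derivative in a direction $\delta t\in\R^2$. For $\eta\in R$,
Proposition~\ref{prop:K} gives
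\[
\eta^T(\delta K)\,\omega=\sum_{k\in S'}\eta_k\scp{\delta v_k,\psi}.
\]
It suffices to prove that this pairing of $R$ and $\R^2$ is nondegenerate.

Suppose that $\delta t$ pairs to zero with all of $R$. Then there is
$\delta\psi\in\R^4$ with $\scp{\delta v_k,\psi}+\scp{v_k,\delta\psi}=0$ for all
$k\in S'$. In the direction $(\delta t,\delta\psi)$ we thus have $\delta a_k=0$
for $k\in S'$. The function $f_y(p[\tau,\psi])$ is nonnegative and vanishes at our
point, so its derivative vanishes. This yields $\delta w=0$.

The relation $u_{j+1}=\cos\gamma_{j-1}\,u_{j-1}+\sin\gamma_{j-1}\,u_{j+3}$ implies
$\sin\gamma_{j-1}\,[j,j+3]=v_j+\cos\gamma_{j-1}\,v_{j-1}$. Hence \eqref{eq:CH}
becomes
\begin{equation}\label{eq:vertex}
\Big(\frac{a_j+a_{j-1}\cos\gamma_{j-1}}{\sin\gamma_{j-1}}\Big)^2
=w+a_j^2+a_{j+2}^2+a_{j+5}^2 .
\end{equation}
All $a_k$ are positive by Proposition~\ref{prop:thick}, so the left-hand side has
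a nonzero partial derivative with respect to $\gamma_{j-1}$. Recall that
$\delta\gamma_{j+2}=-\delta\gamma_j$, and differentiate \eqref{eq:vertex}. If $S'$
omits $\{0,2\}$, then $j=4$ gives $\delta\gamma_3=0$ and $j=7$ gives
$\delta\gamma_6=0$. If $S'$ omits $\{0,1\}$, then $j=5$ gives $\delta\gamma_4=0$,
next $j=3$ gives $\delta a_0=0$, and finally $j=6$ gives $\delta\gamma_5=0$. In
both cases $\delta t=0$.
\end{proof}

\begin{Prop}\label{prop:thin-extreme}
Let $y$ be thin. Then $\kappa(y)>0$ and $f_y$ is extremal if and only if $Z(y)$ is
a rotation of $\{0,2,4\}$, $\{0,1,2,3\}$, or $\{0,1,2,3,4\}$.
\end{Prop}
\begin{proof}
Consider case (I). The matrix $K^\infty(s)$ is the direct sum of a block on
$\{1,2,3,4\}$ and a negative semi-definite block on $\{6,7\}$. So $\kappa(y)$ does
not depend on $y_6$ and $y_7$, and $f_y-y_6p_6-y_7p_7\in\cQ^\vee$. If
$\kappa(y)>0$ and $f_y$ is extremal, then $S\subset\{1,2,3,4\}$ follows. There are
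three possibilities for such a support.

If $S$ contains no three consecutive elements, then it contains at most one edge.
The infimum of the weight of this edge is one, so $\kappa(y)=0$.

If $S$ consists of three consecutive elements, we let $s$ tend to zero or
infinity. Then $\kappa(y)=\lambda(y,M)$ for the path $M$ with weights $1,1$. Since
$\det M=1$, Lemma~\ref{lem:criterion} with $m=0$ shows that $f_y$ is extremal.

If $S=\{1,2,3,4\}$, then $M$ is the path with weights $b,1,b'$, where
$b=\sqrt{1+s^2}$ and $b'=\sqrt{1+s^{-2}}$. The infimum over $s$ is attained, as
one of the weights is unbounded at either end. The kernel of an irreducible
tridiagonal matrix has dimension at most one. Here it is spanned by
\[
\eta=(b,\ 1,\ -s^2,\ -s^2b')
\]
for every $s$. Differentiating with respect to $\log s$, we have
$\partial b>0>\partial b'$, hence
\[
\eta^T(\partial M)\,\omega=(\partial b)(\eta_1\omega_2+\eta_2\omega_1)
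+(\partial b')(\eta_3\omega_4+\eta_4\omega_3)>0 .
\]
So $L=0$ and $f_y$ is extremal.

It remains to treat case (II) when $Z(y)$ contains no rotation of $\{0,5\}$. Then
$Z(y)$ contains no odd element. Up to rotation it is $\{0,2,4,6\}$, $\{0,2,4\}$,
or $\{0,4\}$. For $\{0,2,4,6\}$, the choice $s=1$ gives $\kappa(y)=0$. In the
other two cases $\kappa(y)>0$ by \eqref{eq:positive}, and the infimum is attained
since both weights $s$ and $s^{-1}$ occur.

For $Z(y)=\{0,2,4\}$, the matrix $M$ is the path with vertices $1,5,6,7,3$ and
weights $s,1,1,s^{-1}$. In this order of the vertices, its kernel is spanned by
\[
\eta=(s,\ 1,\ 1-s^2,\ -s^2,\ -s).
\]
The same sign argument gives $\eta^T(\partial M)\omega>0$, so $f_y$ is extremal.

For $Z(y)=\{0,4\}$, the matrix $M=K^\infty(s)$ is a hexagon. It contains the
previous matrix as a principal submatrix, so its rank is exactly four. Its kernel
has dimension two, whereas $m=1$. Thus $L\neq0$ and $f_y$ is not extremal.
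\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sixteen probabilities define facets of the local polytope, hence of $\cQ$, so
they are extremal. The listed functions $f_y$ are extremal by
Propositions~\ref{prop:thick-extreme} and~\ref{prop:thin-extreme}.

Conversely, let $f$ be extremal. If $f$ is nonnegative on all entrywise
nonnegative arrays in $V$, then it is a nonnegative combination of the $p(i,j)$ by
Farkas' lemma, hence a multiple of one of them. Otherwise, $f$ is negative at some
entrywise nonnegative $p\in V$ with $|p|=1$. This point is not local. By
Theorem~\ref{thm:fine} we may relabel so that $w(p)>0$. Write
$f=\sum_ky_kp_k-cw$. Corollary~\ref{cor:valid} and $f(p)<0$ give $y\geq0$ and
$0<c\leq\kappa(y)$. Since
\[
f=\frac{c}{\kappa(y)}\,f_y+\Big(1-\frac{c}{\kappa(y)}\Big)\sum_ky_kp_k
\]
is extremal, we have $f=f_y$. The two propositions show that $Z(y)$ is a rotation
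of one of the six sets, and rotations are relabelings.
\end{proof}

\begin{Exm}
Let $y$ have support $\{1,2,3\}$. Equation \eqref{eq:eigen} for the path with
weights $1,1$ shows that $\kappa(y)=1$ if and only if
\[
\frac1{1+y_1}+\frac1{y_2}+\frac1{1+y_3}=1 .
\]
For instance, $w\leq2p_1+3p_2+2p_3$ is an extremal Tsirelson inequality. By
Lemma~\ref{lem:thin}, equality holds in $\cQ$ only on
$\cv(D_4,D_5,D_6,D_7,D_0)$.
\end{Exm}

\begin{Exm}
The thick families can be parametrized by their Perron vectors. Take
$(\omega_1,\dots,\omega_5)=(32,40,27,40,32)$ and $\omega_6=\omega_7=\omega_0=0$.
The convex function $\omega^TK\omega$ is stationary at $\tau_0=\tau_1=\frac34$,
where
\[
(a_0,\dots,a_7)=K\omega=\big(80,\,36,\,45,\,\tfrac{319}3,\,45,\,36,\,80,\,48\big).
\]
Setting $y_k=\omega_k/a_k$ gives $\kappa(y)=1$. We obtain the extremal inequality
\[
w\leq\tfrac89\,(p_1+p_2+p_4+p_5)+\tfrac{81}{319}\,p_3 .
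\]
It exposes the tetrahedron spanned by $D_6$, $D_7$, $D_0$, and the behavior whose
coordinates are proportional to $p_k=a_k^2$ and $w=\scp{\omega,a}=8775$.
\end{Exm}

\section{The Boundary of the Quantum Set}\label{sec:boundary}
We return from the dual convex cone to $\cQ$ and prove the remaining two theorems
of the introduction. We refer to \cite{BCR} for semi-algebraic sets and to
\cite{Sinn} for algebraic boundaries of convex sets.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $p$ be a boundary point with sixteen positive probabilities. Some extremal
function vanishes at $p$. After relabeling, it is one of the functions $f_y$ in
Theorem~\ref{thm:main}. As $\kappa(y)w(p)=\sum_ky_kp_k>0$, the vector $y$ is thick
by Lemma~\ref{lem:thin}. Proposition~\ref{prop:thick} proves the first assertion.

Let $Z$ be $\{0,1\}$, $\{0,2\}$, or $\{0,1,2\}$. Let $U_Z$ be the union of the
relative interiors of the faces $F_y$ with $Z(y)=Z$ and $\sum_ky_k=1$, and let
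$H_Z$ be its Zariski closure. By the first assertion, the algebraic boundary is
the union of the sixteen hyperplanes $p(i,j)=0$ and the relabelings of the three
varieties $H_Z$. Each $H_Z$ is irreducible, because $U_Z$ is the image of a
connected analytic manifold under an analytic map.

If $Z(y)=Z(y')=Z$ and $F_y=F_{y'}$, then $f_y+f_{y'}$ vanishes at $x_y$. So it
equals $f_{y+y'}$, which is extremal, and $y'$ is a multiple of $y$. Hence the
semi-algebraic set $U_Z$ is a disjoint union of open simplices of dimension $|Z|$,
with $7-|Z|$ parameters. It has dimension seven, and $H_Z$ is a hypersurface.

The set $U_Z$ contains a nonempty open subset of the regular real points of $H_Z$,
and this subset is Zariski dense. At any of its points, say in $F_y$, the tangent
hyperplane is $f_y=0$, since $f_y\geq0$ on $U_Z$. It follows that the
deterministic behaviors lying on all tangent hyperplanes of $H_Z$ are exactly the
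$D_k$ with $k\in Z$. So each of our hypersurfaces determines its pair or triple of
deterministic behaviors, and none is one of the sixteen hyperplanes.

Conversely, a pair determines its hypersurface. The Zariski closure of the set of
two-qubit behaviors is irreducible, has dimension at most five, and is invariant
under relabelings. Its join with the line through the pair is irreducible of
dimension at most seven. The join contains the hypersurface, so the two are equal.

We count pairs and triples. Under the map $p\mapsto(p_c+p_{c+4})_{c=0}^3$, the
eight CHSH inequalities state that the image in $[0,1]^4$ has $\ell^1$-distance at
least one from each vertex with even coordinate sum. The behavior $D_k$ is mapped
to the unit vector with index $k$ modulo $4$. Two distinct unit vectors have two
common neighbors in the cube, and three have one. Thus each of our pairs lies in
exactly two CHSH facets of the local polytope, and each triple in exactly one. In
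particular, a triple determines its hypersurface as well. The type of a pair is
the same in both facets, as it is determined by the number of shared outcomes.
Every CHSH facet contains eight sets of each of the three types. This gives
$8\cdot8/2=32$ pairs of either type and $8\cdot8=64$ triples.
\end{proof}

\begin{Prop}\label{prop:upper}
We have $\cQ_5=\cQ$.
\end{Prop}
\begin{proof}
Since $\cQ_5$ is compact, it suffices to consider $p\in\cQ$ with sixteen positive
probabilities. If $p$ is local, we group the deterministic behaviors according to
the outcomes of the first party. This writes $p$ as a convex combination of four
product behaviors, so $p\in\cQ_4$.

Otherwise we may assume $w(p)>0$. For $r\in[0,1]$ consider
\[
q_r=p-r\,(p_0D_0+p_1D_1)\in V .
\]
It has the coordinates of $p$, except that $p_0$ and $p_1$ are multiplied by
$1-r$. Inequality \eqref{eq:amplitude}, with $\omega$ the indicator vector of
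$\{0,1\}$, shows that no two-qubit behavior has $p_0=p_1=0$ and $w>0$. By
Lemma~\ref{lem:jordan}, $q_1$ is not in the closed cone generated by $\cQ$. Let
$r<1$ be the largest value for which $q_r$ is in this cone. Then $q_r/|q_r|$ is a
boundary point of $\cQ$, and its probabilities are positive by \eqref{eq:CH}. Take
a supporting function $\sum_ky_kp_k-cw$ at this point. As $w>0$ and all $p_k>0$
there, Corollary~\ref{cor:valid} gives $c=\kappa(y)>0$. By Lemma~\ref{lem:thin}
the vector $y$ is thick.

Therefore $p$ is a convex combination of $x_y$ and the $D_k$ with
$k\in\{0,1\}\cup Z(y)$. Since $Z(y)$ lies in three consecutive elements, this index
set misses an even and an odd element. Along the cycle $0,3,6,1,4,7,2,5$ the parity
alternates, so deleting these two elements leaves paths with even numbers of
vertices. The index set is thus covered by three pairs $\{k,k+3\}$. The behaviors
$D_k$ and $D_{k+3}$ differ in one measurement only, so their convex combinations
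are product behaviors. Hence $p$ is a convex combination of one point of $\cQ_2$
and three points of $\cQ_1$.
\end{proof}

\begin{Prop}\label{prop:lower}
Let $Z(y)=\{0,1,2\}$, and let $p$ lie in the relative interior of the tetrahedron
$F_y$. In every realization \eqref{eq:born} of $p$, both partial traces of $\rho$
have rank at least five.
\end{Prop}
\begin{proof}
We dilate and decompose into blocks as in the proof of Lemma~\ref{lem:jordan}.
This does not change the two ranks. Since $F_y$ is a face, every pair of blocks on
which $\rho$ has positive weight contributes a behavior in $F_y$. If both blocks
have dimension two, this behavior is $x_y$ by Proposition~\ref{prop:thick}.

Otherwise it is a product behavior. The outcomes selected by the two parties are
\[
D_0:\ \{1,3\},\{0,6\},\qquad D_1:\ \{1,7\},\{2,4\},\qquad D_2:\ \{3,5\},\{0,2\}.
\]
Any two of these behaviors differ for both parties. A product behavior that is not
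deterministic is a convex combination involving two distinct deterministic
behaviors that agree for one party, so it does not lie in $F_y$. The behavior is
therefore $D_0$, $D_1$, or $D_2$. Both blocks then have dimension one, because the
two measurements have no common eigenvector in an irreducible block of dimension
two.

For $k=0,1,2$, let $\mathcal A_k$ and $\mathcal B_k$ be the sums of the
one-dimensional blocks of the two parties that select the outcomes of $D_k$. Let
$\mathcal A_3$ and $\mathcal B_3$ be the sums of the two-dimensional blocks. We
have shown that $\rho$ is supported on
$\bigoplus_{k=0}^3\mathcal A_k\otimes\mathcal B_k$. The traces of its four
compressions $\rho_k$ are the barycentric coordinates of $p$, which are positive.
Since the $\mathcal B_k$ are mutually orthogonal, the partial trace of $\rho$ over
the second party is the sum of the partial traces of the $\rho_k$. These are
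supported on the mutually orthogonal spaces $\mathcal A_k$. The last one has rank
at least two, for otherwise $\rho_3$ would be a product state and $x_y$ would be
local. The total rank is at least $1+1+1+2$. The same argument applies to the
other party.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
For $d\geq5$, Proposition~\ref{prop:upper} shows that $\cQ_d=\cQ$ is convex. For
$2\leq d\leq4$ we have $\cv(\cQ_d)=\cQ\neq\cQ_d$ by Lemma~\ref{lem:jordan} and
Proposition~\ref{prop:lower}. The set $\cQ_1$ contains $D_0$ and $D_1$ but not
their midpoint.
\end{proof}

\end{document}
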